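# Sharp estimates for distances between Banach spaces, and the Kadets component of c₀

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give optimal forms of the main continuity and comparison theorems of Kalton and Ostrovskii. Their interpolation and duality estimates hold with constant 1. Their qualitative comparison of the Gromov–Hausdorff and Kadets distances holds with a linear bound. We also solve their problem of identifying the Kadets component of $c_0$, and show that $c_0$ lies in the Gromov–Hausdorff component of $\ell_2$.

## 1. Known and new results

The *Kadets distance* $d_K(X,Y)$ is the infimum of the Hausdorff distance between the unit balls $B_X,B_Y$ over linear isometric embeddings into a common Banach space. Allowing an $r$-normed superspace, $0<r<1$, gives $d_r(X,Y)$. Both are at most 1. We write $d_{GH}(X,Y)$ for the Gromov–Hausdorff distance between the unit balls.

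A relation $R\subset X\times Y$ has *distortion at most $\varepsilon$* if
$$\big|\|x-x'\|-\|y-y'\|\big|\le\varepsilon\qquad\text{for all }(x,y),(x',y')\in R.$$
A *correspondence* is a subset of $B_X\times B_Y$ that projects onto both factors. The infimum of the distortions of correspondences is $2d_{GH}(X,Y)$.

For real $X$, let $\kappa_0(X)\in[0,\infty]$ be the least constant with the following property. If $F:X\to\mathbb R$ is homogeneous, bounded on $B_X$, and satisfies $|F(x+x')-F(x)-F(x')|\le\|x\|+\|x'\|$, then some $x^*\in X^*$ satisfies $|F(x)-x^*(x)|\le\kappa_0(X)\|x\|$ for all $x$.

### Previous results

To my knowledge, the best general results on these questions are still those of Kalton and Ostrovskii [KO].

- For every interpolation field, $d_K(X_\xi,X_\eta)\le 2h(\xi,\eta)$, where $h$ is the pseudo-hyperbolic distance. Also $d_K(X^*,Y^*)\le2d_K(X,Y)$ (Theorems 4.5 and 4.3). Corrêa [C] extends Kadets continuity to other interpolation methods.
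- For real spaces, $2^{1-2/r}d_{GH}\le d_r\le f_r(d_{GH})$, where $f_r(t)\to0$ as $t\to0$. The function $f_r$ comes from an ultraproduct argument, and the authors ask for an explicit one. If $\kappa_0(X)<\infty$, then $d_{GH}(X_n,X)\to0$ implies $d_K(X_n,X)\to0$, with no rate (Theorems 3.6 and 3.7).
- The *Kadets component* $\mathcal C_X$ is the intersection of all $d_K$-clopen classes containing $X$, and $\mathcal G_X$ is its analogue for $d_{GH}$. The class $\mathcal C_{c_0}$ contains the infinite-dimensional subspaces of $c_0$. Problem 1 asks to identify it. Under Problem 3 the authors leave open whether $c_0\in\mathcal G_{\ell_2}$.

Surjective isometries between balls are affine (Mankiewicz [M]). Surjective $\varepsilon$-isometries between whole spaces lie within $2\varepsilon$ of affine isometries (Omladič–Šemrl [OS]), but the proof uses arbitrarily large scales. At a fixed scale, Gevirtz's midpoint estimate [Ge] has order $\sqrt\varepsilon$; see also [Go].

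### New results

Theorem A concerns complex interpolation fields, and duals over either scalar field. In Theorems B–D the spaces are real and nonzero.

**Theorem A.** For every interpolation field,
$$d_K(X_\xi,X_\eta)\le h(\xi,\eta).$$
For all Banach spaces, $d_K(X^*,Y^*)\le d_K(X,Y)$, with equality for reflexive spaces. In neither inequality can the constant 1 be lowered.

**Theorem B.** There is an absolute constant $C$ with the following property. For every correspondence $R\subset B_X\times B_Y$ of distortion at most $\varepsilon$, there is a homogeneous map $\Phi:X\to Y$ such that

- (a) $\|y-\Phi x\|\le C\varepsilon$ for all $(x,y)\in R$;
- (b) $(1-C\varepsilon)\|x\|\le\|\Phi x\|\le\|x\|$;
- (c) $\|\Phi(x+x')-\Phi x-\Phi x'\|\le C\varepsilon(\|x\|+\|x'\|)$.

**Theorem C.** There are constants $C_r$, depending only on $r$, and an absolute constant $C$ such that
$$d_r(X,Y)\le C_r\,d_{GH}(X,Y),\qquad d_K(X,Y)\le C\max\{1,\kappa_0(X)\}\,d_{GH}(X,Y).$$
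Thus $d_r$ and $d_{GH}$ are bi-Lipschitz equivalent. If $\dim X=n$, then
$$d_K(X,Y)\le C\log(n+1)\,d_{GH}(X,Y).$$
The orders of growth in $\kappa_0$ and in $n$ are optimal.

**Theorem D.** For a separable Banach space $X$, the following are equivalent.

1. $X\in\mathcal C_{c_0}$.
2. A $d_K$-continuous path joins $X$ to $c_0$.
3. $X$ has Szlenk index at most $\omega$ and has a quotient isomorphic to $c_0$.

Moreover, $\mathcal G_{c_0}=\mathcal G_{\ell_2}$.

For example, $c_0\oplus\ell_2\in\mathcal C_{c_0}$. We do not decide whether all infinite-dimensional separable spaces lie in $\mathcal G_{\ell_2}$.

## 2. Interpolation and duality

**Lemma 1.** Suppose that $R\subset B_X\times B_Y$ has dense projections, and that $R'\subset B_{X^*}\times B_{Y^*}$ has 1-norming projections. If $|x^*(x)-y^*(y)|\le\varepsilon$ for all $(x,y)\in R$ and $(x^*,y^*)\in R'$, then $d_K(X,Y)\le\varepsilon$.

*Proof.* Evaluation embeds $X$ and $Y$ isometrically in $\ell_\infty(R')$. There the two points of each pair in $R$ are at distance at most $\varepsilon$. ∎

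Let $\mathcal U$ be a domain conformally equivalent to the disc $\mathbb D$. An *interpolation field* is a Banach space $\mathcal X$ of analytic functions from $\mathcal U$ to a Banach space, with bounded evaluations, satisfying the following condition. For each conformal equivalence $\varphi:\mathcal U\to\mathbb D$, an analytic $f$ lies in $\mathcal X$ if and only if $\varphi f$ does, and then $\|\varphi f\|=\|f\|$. The space $X_\xi=\{f(\xi):f\in\mathcal X\}$ carries the quotient norm.

**Proof of Theorem A.** Put $h=h(\xi,\eta)$. Choose a conformal equivalence $\psi:\mathcal U\to\mathbb D$ with $\psi(\eta)=0$ and $\psi(\xi)=h$. Then $\chi=(\psi-h)/(1-h\psi)$ is also a conformal equivalence, $\chi(\xi)=0$, and
$$\psi-\chi=h(1-\psi\chi).$$

Let $x^*\in B_{X_\xi^*}$. By Hahn–Banach there is $m\in B_{\mathcal X^*}$ with $m(\psi f)=x^*(f(\xi))$ for all $f$. In particular, $m(\psi\chi f)=0$.

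The functional $f\mapsto m(\chi f)$ therefore has norm at most 1 and vanishes on $\psi\mathcal X=\{f:f(\eta)=0\}$. Hence it equals $y^*(f(\eta))$ for some $y^*\in B_{X_\eta^*}$, and
$$|x^*(f(\xi))-y^*(f(\eta))|=|m((\psi-\chi)f)|=h|m(f)|\le h\|f\|.$$
By symmetry, every $y^*\in B_{X_\eta^*}$ also has a partner $x^*$ satisfying this bound. Apply Lemma 1 to these pairs and to $R=\{(f(\xi),f(\eta)):\|f\|\le1\}$.

For duality, let $\varepsilon>d_K(X,Y)$. Embed $X,Y$ in a space $Z$ so that $\{(x,y)\in B_X\times B_Y:\|x-y\|\le\varepsilon\}$ is a correspondence. Apply Lemma 1 to $X^*,Y^*$, using this correspondence as $R'$ and taking $R=\{(z^*|_X,z^*|_Y):z^*\in B_{Z^*}\}$. This gives $d_K(X^*,Y^*)\le\varepsilon$. Applying the inequality twice gives equality for reflexive spaces, so its constant is optimal.

Finally, let $1\le p<q\le2$. For $y_1,\dots,y_n\in B_{\ell_q}$, some choice of signs gives $\|\sum\pm y_i\|\le n^{1/q}$. Approximating the unit vectors of $\ell_p$ by such $y_i$ shows that
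$$\min\{d_K(\ell_p,\ell_q),\,d_K(\ell_p^n,\ell_q^n)\}\ge n^{1/p-1}-n^{1/q-1}.\tag{1}$$
Thus $d_K(\ell_p,\ell_2)\to1$ as $p\downarrow1$. These spaces belong to one Calderón field, and $h<1$ always. So the interpolation constant is optimal too. ∎

## 3. Approximate isometries between balls

We use the following inequality twice. If $0<\|w\|\le s$, $e=w/\|w\|$ and $\|p-se\|\le s/4$, then
$$\|p-w\|\le\|p\|-\tfrac12\|w\|.\tag{2}$$
Indeed, $p-w=(1-\lambda)p+\lambda(p-se)$ with $\lambda=\|w\|/s$, and $\|p\|-\|p-se\|\ge s/2$.

The first lemma says that an approximate isometry with small displacement has much smaller displacement near a fixed point.

**Lemma 2.** Let $H\subset X\times X$ have distortion at most $\delta$, contain $(0,0)$, and have domain containing $\rho B_X$. Suppose $\|u'-u\|\le M$ whenever $(u,u')\in H$ and $\|u\|\le\rho$. If $(x,x')\in H$, and $N\ge1$ is an integer with $NM+\|x\|\le\rho/5$, then
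$$\|x'-x\|\le4\delta+4\|x\|/N.$$

*Proof.* Assume $w=x'-x\ne0$. Put $e=w/\|w\|$ and $s=4\rho/5$, so that $\|w\|\le M\le s$.

Start with $p_0=se$ and choose $(p_k,p_{k+1})\in H$ for $k<N$. This is possible because, inductively, $\|p_k-se\|\le kM\le\rho/5$. Since $\|p_{k+1}-x-se\|\le s/4$, inequality (2) gives
$$\|p_{k+1}-x\|\ge\|p_{k+1}-x'\|+\tfrac12\|w\|\ge\|p_k-x\|-\delta+\tfrac12\|w\|.$$
On the other hand, $(0,0)\in H$ gives $\|p_N\|\le\|p_0\|+N\delta$. Therefore
$$N(\tfrac12\|w\|-\delta)\le\|p_N-x\|-\|p_0-x\|\le N\delta+2\|x\|.\qquad∎$$

The next proof composes two reflections and doubles distances, as in Väisälä's proof of the Mazur–Ulam theorem [V]. Each doubling costs an error of order $\delta$. Lemma 2 lets us use at most eleven doublings.

**Proposition 3.** Let $S\subset X\times X$ be a symmetric relation of distortion at most $\delta$. Suppose that $(0,0)\in S$, that the domain of $S$ contains $3\rho B_X$, and that
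$$\|x-x'\|\ge2\|x\|-2\delta\qquad\text{for all }(x,x')\in S.\tag{3}$$
Then $\|x+x'\|\le46\delta$ whenever $(x,x')\in S$ and $\|x\|\le\rho$.

*Proof.* Let $M$ be the supremum of these quantities $\|x+x'\|$. Related points have norms differing by at most $\delta$, so $M\le2\rho+\delta$. We may assume $M>8\delta$, and then $M<3\rho$. Choose a power of two $L$ with
$$4\rho/M\le L<8\rho/M.$$
In particular, $L\delta\le\rho$. Fix $(x,x')\in S$ with $\|x\|\le\rho$, and put $b=(x+x')/2$ and $m=2\|b\|\le M$.

*An orbit.* Set $y_0=b$. Recursively put $y_{-k}=2b-y_k$ and, for $0\le k<L$, choose $y_{k+1}$ with $(y_{-k},y_{k+1})\in S$. Comparison with $(x,x')$ gives, inductively,
$$\|y_{-k}-x\|=\|y_k-x'\|\le\rho+(k+\tfrac12)\delta.$$
Thus $\|y_{-k}\|\le3\rho$ for $k<L$, and the choices are possible. Put $s_k=\|y_k-b\|/k$. The same estimate gives
$$s_L\le\frac{2\rho+(L+1)\delta}{L}\le\frac M2+2\delta.\tag{4}$$

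*Doubling.* By symmetry of $S$, we have $(y_{-k},y_{k+1})\in S$ for all $-L\le k<L$. For $j,k$ in this range,
$$\|y_{j+1}-y_{k+1}\|\ge\|y_{-j}-y_{-k}\|-\delta=\|y_j-y_k\|-\delta.$$
Shift the pair of indices $(k,-k)$ a total of $k$ times. Since $\|y_k-y_{-k}\|=2\|y_k-b\|$, we obtain
$$s_{2k}\ge s_k-\delta/2\qquad(1\le k\le L/2).\tag{5}$$

*The initial segment.* Let $n=\max\{1,2^{-11}L\}$. We claim that
$$s_n\ge m-M/4-4\delta.\tag{6}$$
If $n=1$, this follows from (3) applied to $(b,y_1)$.

Otherwise $nM<\rho/256$. Since $\|y_{-k-1}\|\le\|y_{-k}\|+m+\delta$, we have $\|y_{-k}\|\le2nM$ for $0\le k<n$. Apply Lemma 2 to $H=\{(u,-u'):(u,u')\in S\}$ with $N=32n$. This is allowed because $34nM<\rho/5$, and it gives
$$\|y_{k+1}-y_k+2b\|=\|y_{k+1}+y_{-k}\|\le4\delta+M/4\qquad(0\le k<n).$$
Summing over $k$ proves (6).

At most eleven applications of (5) lead from $n$ to $L$. With (4) and (6), this gives $m\le\frac34M+\frac{23}2\delta$. Taking the supremum over $(x,x')$ yields $M\le46\delta$. ∎

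One more lemma takes us to the boundary of the ball.

**Lemma 4.** Suppose $\|y\|\le1$ and $\big|\|y'-z\|-\|y-z\|\big|\le\alpha$ for all $\|z\|\le0.9$. Then $\|y'-y\|\le12\alpha$.

*Proof.* Put $w=y'-y$ and suppose $\beta=\|w\|>12\alpha$. Let $e=w/\beta$. Taking $z=0.9y$ gives $\beta\le0.2+\alpha$, so $\beta<1/4$.

Taking $z=-0.9e$ shows that the convex function $t\mapsto\|y+te\|$ has average slope at most $1/12$ on $[0.9,\,0.9+\beta]$. Hence $\|y+0.9e\|\le1.075$.

We may therefore take $z=\frac56(y+0.9e)$. For $p=z-y=\frac34e-\frac16y$, inequality (2) applies with $s=3/4$. It gives $\|z-y'\|\le\|z-y\|-\beta/2$. So $\beta\le2\alpha$, a contradiction. ∎

**Proof of Theorem B.** If $\varepsilon>0.01$, take $\Phi=0$ and $C\ge100$. Assume $\varepsilon\le0.01$. All implied constants below are absolute.

Since $1+\|x\|=\sup_{x'\in B_X}\|x-x'\|$, we have $\big|\|x\|-\|y\|\big|\le\varepsilon$ for $(x,y)\in R$. Choose $f:B_X\to B_Y$ with graph in $R$. Put $D=0.95B_X$ and
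$$\Delta_u(a)=f(a+u)+f(a-u)-2f(a).$$

*Step 1: midpoints.* Fix $a\in D$, put $b=f(a)$, and define
$$S=\{(u,u'):\ (a+u,b+v)\in R\text{ and }(a+u',b-v)\in R\text{ for some }v\in Y\}.$$
This relation is symmetric, contains $(0,0)$, and has distortion at most $2\varepsilon$. Its pairs satisfy
$$\|u-u'\|\ge2\|v\|-\varepsilon\ge2\|u\|-3\varepsilon.$$
If $\|u\|\le0.03$ and $v=f(a+u)-b$, then $\|b-v\|\le\|a\|+\|u\|+2\varepsilon\le1$. So there is $u'$ with $(a+u',b-v)\in R$, and $(u,u')\in S$.

Proposition 3 applies with $\rho=0.01$ and $\delta=2\varepsilon$. For $\|u\|\le0.01$ it gives
$$\|\Delta_u(a)\|=\|f(a-u)-(b-v)\|\le\|u+u'\|+\varepsilon\le93\varepsilon.$$
For arbitrary $a\pm u\in D$, the identity
$$\Delta_u(a)=\sum_{|k|<100}(100-|k|)\,\Delta_{u/100}(a+ku/100)$$
then gives $\|\Delta_u(a)\|\le\eta:=93\cdot10^4\varepsilon$.

*Step 2: construction of $\Phi$.* For $x,x'\in D$ and $0\le t\le1$, set
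$$g(t)=f((1-t)x+tx')-(1-t)f(x)-tf(x').$$
This function is bounded and vanishes at 0 and 1. By Step 1, $\|2g(t)-g(2t)\|\le\eta$ for $t\le\frac12$, and $\|2g(t)-g(2t-1)\|\le\eta$ for $t\ge\frac12$. Hence $\sup\|g\|\le\eta$.

Define $\Phi0=0$ and
$$\Phi x=\frac{\|x\|}{1.9}\big(f(\hat x)-f(-\hat x)\big),\qquad \hat x=0.95\,x/\|x\|.$$
Then $\Phi$ is homogeneous and $\big|\|\Phi x\|-\|x\|\big|\le\varepsilon\|x\|$. For $0\ne x\in D$, the bound on $g$ for the segment $[-\hat x,\hat x]$ gives
$$f(x)=\Phi x+\tfrac12\big(f(\hat x)+f(-\hat x)\big)+O(\varepsilon)=\Phi x+O(\varepsilon),$$
because $\|f(0)\|\le\varepsilon$. This proves (a) for $x\in D$.

If $\|x\|+\|x'\|=0.95$, then
$$\Phi(x+x')=2f\big(\tfrac{x+x'}2\big)+O(\varepsilon)=\Phi x+\Phi x'+O(\varepsilon).$$
Homogeneity gives (c).

*Step 3: the whole ball.* Let $(x,y)\in R$ and $\|z\|\le0.9$. Choose $u$ with $(u,z)\in R$. Then $u\in D$, so
$$\|\Phi x-z\|=\|\Phi(x-u)\|+O(\varepsilon)=\|x-u\|+O(\varepsilon)=\|y-z\|+O(\varepsilon).$$
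Lemma 4 gives (a). Finally, dividing $\Phi$ by $1+\varepsilon$ gives (b) and preserves (a) and (c), after increasing $C$. ∎

## 4. Proof of Theorem C

We use the following consequence of [KO, Proposition 3.3 and Theorems 2.3, 2.6]. Suppose a homogeneous map $\Phi$ satisfies (b) and (c) with some $\sigma\le1/2$ in place of $C\varepsilon$. Suppose also that every unit vector of $Y$ is within $\sigma$ of some $\Phi x$ with $x\in B_X$. Then $d_r(X,Y)\le C_r\sigma$. If, in addition,
$$\Big\|\sum\Phi x_i\Big\|\le\sigma\sum\|x_i\|\qquad\text{whenever }\sum x_i=0,\tag{7}$$
then $d_K(X,Y)\le20\sigma$.

Take $\varepsilon>2d_{GH}(X,Y)$ and let $\Phi$ be given by Theorem B. The estimate for $d_r$ follows at once when $C\varepsilon\le1/2$. It is trivial otherwise, since $d_r\le1$.

For $y^*\in B_{Y^*}$, property (c) gives $x^*\in X^*$ with
$$|y^*(\Phi x)-x^*(x)|\le C\varepsilon\kappa_0(X)\|x\|.$$
Hence (7) holds with $\sigma=C\varepsilon\max\{1,\kappa_0(X)\}$. This proves the estimate for $d_K$, the case $\sigma>1/2$ again being trivial.

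For $\dim X=n$ we recall the standard bound $\kappa_0(X)\le L:=\lceil\log_2(n+1)\rceil$. Let $F$ be as in the definition of $\kappa_0$. Adding vectors in pairs gives
$$\Big|\sum F(x_i)\Big|\le L\sum\|x_i\|$$
for every zero sum with at most $n+1$ terms. The cone $\{(t_i):t_i\ge0,\ \sum t_ix_i=0\}$ is generated by elements with at most $n+1$ nonzero entries. So the inequality holds for all finite zero sums. Consequently
$$x\mapsto\inf\Big\{\sum\big(F(x_i)+L\|x_i\|\big):\sum x_i=x\Big\}$$
is finite and sublinear. Any linear functional $x^*$ below it satisfies $|F(x)-x^*(x)|\le L\|x\|$.

For optimality, let $n\ge4$ and $1/p=1-1/\log_2n$. By (1), $d_K(\ell_1^n,\ell_p^n)\ge1/2$. The Mazur map estimate at the end of [KO, §3], restricted to $n$ coordinates, gives
$$d_{GH}(\ell_1^n,\ell_p^n)\le2(2^p-2)=O(1/\log n).$$
So the ratio $d_K/d_{GH}$ is at least a constant times $\log n$, while $\kappa_0(\ell_1^n)=O(\log n)$. Both orders of growth are therefore optimal. ∎

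## 5. The component of $c_0$

Write $X\sim Y$ if a $d_K$-continuous path of separable spaces joins $X$ to $Y$. This is an equivalence relation, and it is preserved by adding a separable direct summand. The proof of [KO, Proposition 5.7] shows that isomorphic spaces are equivalent, and that
$$X\sim E\oplus X/E\qquad\text{for every closed subspace }E\subset X.\tag{8}$$

For a weak\* compact set $K\subset X^*$, let $s_\varepsilon K$ be the set of points of $K$ all of whose relative weak\* neighbourhoods have diameter greater than $\varepsilon$. The condition $\mathrm{Sz}(X)\le\omega$ means that for each $\varepsilon>0$, some finite iterate $s_\varepsilon^NB_{X^*}$ is empty. We use three known results.

- **Lancien [L].** By submultiplicativity of the Szlenk index, it suffices to check this condition for one $\varepsilon<1$.
- **Johnson–Rosenthal [JR].** A separable space has a quotient isomorphic to $c_0$ if and only if its dual contains $\ell_1$.
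- **Knaust–Odell–Schlumprecht [KOS]** (see also [FOSZ, Theorem 1.1]). A separable space with Szlenk index at most $\omega$ is isomorphic to a quotient of a space $Z$ with a finite-dimensional decomposition (FDD) such that, for some $1\le q<\infty$ and $c>0$, successive finitely supported functionals satisfy $\|\sum g_j\|^q\ge c\sum\|g_j\|^q$.

Let $P_n$ be the partial sum projections of this FDD, with $P_0=0$. Renorm the finitely supported functionals by $\sup(\sum_j\|gP_{I_j}\|^q)^{1/q}$, where the supremum is over disjoint intervals $I_j$, and renorm $Z$ by duality. Then all interval projections are contractive, and
$$\|g\|^q\ge\|gP_k\|^q+\|g(I-P_k)\|^q\tag{9}$$
for all $k$ and all finitely supported $g$. Call a space with such an FDD *admissible*.

### An analytic path starting at $c_0$

The following construction is of Bourgain–Delbaen type [BD]. Splitting functionals into small blocks in order to embed a prescribed space is an idea of Freeman, Odell and Schlumprecht [FOS]. We insert a complex parameter, and use (9) to keep the construction bounded on a disc of radius greater than 1.

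**Proposition 5.** Every admissible space $Z$ embeds isomorphically in a space $Y\sim c_0$.

*Proof.* Put $\theta=(1-8^{-q})^{1/q}$. Choose $\kappa\in(1,2]$ with $a:=\kappa\theta<1$, and put $\tau=\min\{1/a,3/2\}>1$.

*Coordinates.* For each $n\ge1$, choose finite families $(g_\gamma)_{\gamma\in A_n}$ and $(g_\gamma)_{\gamma\in D_n}$ in the unit balls of
$$\{g\in Z^*:g=gP_n\}\quad\text{and}\quad\{g\in Z^*:g=g(P_n-P_{n-1})\},$$
respectively. Require the absolutely convex hull of each family to contain $\kappa^{-1}$ times the corresponding ball. Take all the index sets disjoint, and put
$$\Gamma_n=\bigcup_{j\le n}(A_j\cup D_j),\qquad\Gamma=\bigcup_n\Gamma_n.$$
Elements of $A_n\cup D_n$ have *rank* $n$. The map $Jz=(g_\gamma(z))_\gamma$ is an isomorphic embedding of $Z$ into $\ell_\infty(\Gamma)$.

Fix $\gamma\in A_n$ and put $g=g_\gamma P_{n-1}$. Let $k=k(\gamma)\le n-1$ be the least nonnegative integer with $\|g(I-P_k)\|\le1/8$. If $k\ge1$, minimality and (9) give $\|gP_{k-1}\|\le\theta$. We can therefore choose
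$$u_\gamma\in\ell_1(A_{k-1}),\qquad v_\gamma\in\ell_1(D_k),\qquad w_\gamma\in\ell_1(A_{n-1}),$$
of norms at most $a$, $2$ and $1/4$ respectively, such that
$$u_\gamma J=gP_{k-1},\qquad v_\gamma J=g(P_k-P_{k-1}),\qquad w_\gamma J=g(I-P_k).\tag{10}$$
Here sets with nonpositive index are empty and $P_{-1}=0$. All three functionals use only coordinates of rank less than $n$.

*Extension operators.* For $t\in\mathbb C$ and $x\in\ell_\infty(\Gamma)$, define functions $T_mx=T_m^tx$ on $\Gamma$ by recursion on rank, simultaneously for all $m\ge0$:
$$
(T_mx)(\gamma)=
\begin{cases}
x(\gamma),&\gamma\in\Gamma_m,\\
0,&\gamma\in D_n,\ n>m,\\
t\big[(u_\gamma+v_\gamma)(T_mx)+w_\gamma(T_mx-T_{\min(k(\gamma),m)}x)\big],&\gamma\in A_n,\ n>m.
\end{cases}
$$
Each coordinate is a polynomial in $t$. It depends linearly on $x$, and only on $x|_{\Gamma_m}$.

We claim that
$$|(T_m^tx)(\gamma)|\le18\qquad\text{when }\|x\|\le1,\ |t|\le\tau.\tag{11}$$
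Use induction on rank. Only the third case needs checking.

- If $m<k(\gamma)$, the $v_\gamma$ and $w_\gamma$ terms vanish. The value is at most $18\tau a\le18$ in modulus.
- If $m\ge k(\gamma)$, then $u_\gamma$ and $v_\gamma$ are supported in $\Gamma_m$, where $T_mx=x$. The value is at most $\frac32(1+2+\frac{36}4)=18$ in modulus.

Next, for fixed $t$,
$$T_lT_m=T_{\min(l,m)}.\tag{12}$$
For $l\le m$, this holds because $T_mx=x$ on $\Gamma_l$. For $l>m$, use induction on rank, simultaneously for all $l,m$. The identity is clear on $\Gamma_l$, and on $D_n$ for $n>l$. Let $\gamma\in A_n$ with $n>l$. On coordinates of lower rank, the induction hypothesis gives
$$T_lT_mx=T_mx,\qquad T_{\min(k(\gamma),l)}T_mx=T_{\min(k(\gamma),m)}x.$$
So the recursions for $(T_lT_mx)(\gamma)$ and $(T_mx)(\gamma)$ agree.

*The path.* For $0\le t\le1$, the $T_m^t$ are thus real finite-rank projections with increasing ranges. Let $Y_t\subset\ell_\infty(\Gamma)$ be the closure of the union of their ranges. Then $Y_0=c_0(\Gamma)$.

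By (11) and Cauchy's estimate,
$$\|T_m^t-T_m^s\|\le K|t-s|\qquad(s,t\in[0,1]),\qquad K=\frac{18}{\tau-1}.$$
If $y=T_m^ty$ and $\|y\|\le1$, then $T_m^sy\in Y_s$ is within $K|t-s|$ of $y$. Rescaling it if necessary gives a point of $B_{Y_s}$ within $2K|t-s|$ of $y$. By density and symmetry, $d_K(Y_t,Y_s)\le2K|t-s|$. Hence $Y_1\sim c_0$.

*The embedding.* We prove $T_m^1Jz=JP_mz$ by induction on rank, simultaneously for all $m$. This is clear on $\Gamma_m$, and on $D_n$ for $n>m$. Let $\gamma\in A_n$ with $n>m$, and let $g,k$ be as in (10). The recursion gives
$$(T_m^1Jz)(\gamma)=gP_kP_mz+g(I-P_k)(P_m-P_{\min(k,m)})z=gP_mz=g_\gamma P_mz.$$
Therefore $JP_mZ\subset Y_1$ for every $m$, and so $JZ\subset Y_1$. ∎

### Stability of the Szlenk condition

**Lemma 6.** If $\mathrm{Sz}(X)\le\omega$ and $d_K(X,Y)<1/10$, then $\mathrm{Sz}(Y)\le\omega$.

*Proof.* Put $\sigma=1/10$. Embed $X,Y$ in a space $V$ so that their balls are at Hausdorff distance less than $\sigma$. The restriction maps $\pi_X,\pi_Y$ on $V^*$ satisfy
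$$\big|\|\pi_Xv^*\|-\|\pi_Yv^*\|\big|\le\sigma\|v^*\|.$$

Let $K_0=B_{V^*}$. Let $K_{n+1}$ consist of those points of $K_n$ all of whose relative weak\* neighbourhoods $U$ satisfy $\operatorname{diam}\pi_XU>\sigma$. These sets are weak\* compact. Continuity gives $\pi_XK_n\subset s_\sigma^nB_{X^*}$, so $K_N=\emptyset$ for some $N$.

Suppose $y^*\in s_{8\sigma}(\pi_YK_n)$. There is a net $y_i^*\to y^*$ weak\* in $\pi_YK_n$ with $\|y_i^*-y^*\|>4\sigma$. Lift it to $v_i^*\in K_n$ and pass to a subnet converging to some $v^*\in K_n$. Then $\pi_Yv^*=y^*$ and
$$\|\pi_X(v_i^*-v^*)\|>4\sigma-2\sigma>\sigma.$$
Hence $v^*\in K_{n+1}$.

By induction, $s_{8\sigma}^nB_{Y^*}\subset\pi_YK_n$. This set is empty for $n=N$, and $8\sigma<1$. Lancien's result finishes the proof. ∎

### Proof of Theorem D

(2)⇒(1) is immediate.

(1)⇒(3). The property that $X^*$ contains $\ell_1$ is clopen [KO, Proposition 5.1 and the remark after it]. The property $\mathrm{Sz}(X)\le\omega$ is clopen by Lemma 6. Since $c_0$ has both properties, so does $X$. Now apply Johnson–Rosenthal.

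(3)⇒(2). Write $X$ as a quotient of an admissible space $Z$. The sum $c_0(Z)$ is also admissible. To see this, enumerate the FDDs of all the copies in one sequence, preserving the order within each copy. Then (9) for the dual $\ell_1(Z^*)$ follows from Minkowski's inequality.

By Proposition 5, $c_0(X)$ is isomorphic to a quotient of a subspace of some $Y\sim c_0$. Two applications of (8) give a separable space $W$ with $c_0\sim c_0(X)\oplus W$. Consequently
$$c_0\sim c_0(X)\oplus W\cong X\oplus c_0(X)\oplus W\sim X\oplus c_0.$$
Choose $E\subset X$ with $X/E\cong c_0$. By (8) again,
$$X\sim E\oplus c_0\cong E\oplus c_0\oplus c_0\sim X\oplus c_0\sim c_0.$$

For the last assertion, $c_0\oplus\ell_2$ satisfies (3), so $c_0\sim c_0\oplus\ell_2$. By [KO, §5], the map $p\mapsto\ell_p$ is $d_{GH}$-continuous on $[1,2]$. So is $p\mapsto c_0\oplus_\infty\ell_p$, since the unit ball of this space is a product with the maximum metric. Finally, every separable space containing $\ell_1$ belongs to $\mathcal C_{\ell_1}$ [KO, Proposition 5.8]. Hence
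$$\mathcal G_{c_0}=\mathcal G_{c_0\oplus\ell_2}=\mathcal G_{c_0\oplus\ell_1}=\mathcal G_{\ell_1}=\mathcal G_{\ell_2}.\qquad∎$$
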